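\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\title[Symmetries and products of curves]{Symmetries of K3 surfaces and products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We prove that every complex K3 surface with an automorphism of order four fixing a curve is dominated by a product of two curves. One factor is the elliptic curve $\IC/\IZ[i]$, and the automorphism comes from the multiplication by $i$. We obtain a similar result in any dimension for Calabi--Yau cyclic covers of smooth varieties. A cover of degree $n\geq 3$ is swept out by images of the Fermat curve of degree $n$, and a double cover is swept out by elliptic curves.
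\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a complex projective K3 surface and $\omega_X$ a non-zero holomorphic two-form on it. One says that $X$ is \emph{dominated by a product of curves} if there is a dominant rational map $C_1\times C_2\dashrightarrow X$. Serre, Deligne and Schoen found surfaces for which no such map exists (see \cite{Sch}), but the question is open for K3 surfaces. Positive answers are known for special ones, such as the Fermat quartic \cite{SK}, Kummer surfaces, and double planes branched along six lines \cite{P}.

Non-symplectic automorphisms are a natural source of examples. Those of prime order were classified in \cite{AST}, those of order four were studied by Artebani and Sarti \cite{AS}, and Brandhorst and Hofmann completed the classification for all finite groups \cite{BH}. By van Geemen's half twist \cite{vG}, a purely non-symplectic automorphism of order $n\geq3$ makes the transcendental Hodge structure of $X$ a summand of a tensor product of two Hodge structures of weight one. For $n=4$ one of them is $H^1(E,\IQ)$, where $E=\IC/\IZ[i]$. One would like to see this decomposition in the geometry of $X$, through a map rather than a correspondence. This is immediate when $X$ has a suitable isotrivial pencil, as in \cite[\S 2]{AS}. For odd prime orders, Garbagnati and Penegini showed in this way that most of the surfaces are birational to quotients of products \cite{GP}. For order four, a pencil with fiber $E$ forces the Picard number to be at least $10$, so it misses the largest families.

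In this paper we dispense with pencils. We denote by $\rho$ the multiplication by $i$ on $E$ and prove the following result, with no genericity assumption on $X$.

\begin{theorem}\label{main}
Let $\sigma$ be an automorphism of order four of a K3 surface $X$ with $\sigma^*\omega_X=i\omega_X$. The following are equivalent:
\begin{itemize}
\item the fixed locus $\Fix(\sigma)$ contains a curve;
\item there are a smooth projective curve $C$ and a dominant rational map
$$\varphi:E\times C\dashrightarrow X\quad\text{such that}\quad \sigma\circ\varphi=\varphi\circ(\rho\times\id).$$
\end{itemize}
\end{theorem}

An automorphism of finite order that fixes a curve pointwise is purely non-symplectic, as one sees by linearizing it at a point of the curve. Thus $X$ is dominated by a product of curves whenever it has such an automorphism of order divisible by four. This includes two families of dimension seven whose very general member has Picard number six.

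The phenomenon is not special to surfaces or to order four. For $1\leq j\leq n-2$, let $C_{n,j}$ be the smooth projective curve with affine equation $y^n=\theta(\theta-1)^j$, on which $\mu_n$ acts by scaling $y$. It is a quotient of the Fermat curve of degree $n$.

\begin{theorem}\label{covers}
Let $Y$ be a smooth complex projective variety of dimension $d\geq2$, let $n\geq 2$, and let $L$ be a line bundle such that $K_Y+(n-1)L$ is numerically trivial. Let $X=\{z^n=f\}$ be the cyclic cover of $Y$ defined by a non-zero section $f$ of $L^{n}$ with non-empty zero locus. Assume that $X$ is irreducible and not uniruled.
\begin{itemize}
\item If $n\geq3$, then for each $1\leq j\leq n-2$ there are a variety $Z$ of dimension $d-1$ and a dominant $\mu_n$-equivariant rational map $C_{n,j}\times Z\dashrightarrow X$, where $\mu_n$ acts trivially on $Z$.
\item If $n=2$, then a very general point of $X$ lies on a curve of geometric genus one.
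\end{itemize}
\end{theorem}

The assumptions on $X$ hold whenever the branch divisor is smooth. For double covers of projective space the second statement is known, see \cite{V2}. The first one may be compared with the inductive structure of Fermat varieties \cite{SK}.

Theorem \ref{main} also describes the Borcea--Voisin threefolds of order four \cite{Bo,V1,G}. If $\sigma$ fixes a curve, the threefold is dominated by the product of a curve and Vinberg's K3 surface (Corollary \ref{bv}). We do not decide whether $X$ is dominated by a product of curves, non-equivariantly, when $\Fix(\sigma)$ is finite, and our method says nothing about the general K3 surface.

The paper is organized as follows. In section 1 we reduce both theorems to finding one invariant curve through a very general point, and we show that the fixed curve is necessary.

In section 2 we use the fixed curve to put $X$ in one of a few normal forms.

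In section 3 we find the invariant curves by a count of constants in the style of Tsen and Lang. This proves Theorem \ref{main}, and examples follow.

In section 4 we prove Theorem \ref{covers}. No normal forms are available there, and they are replaced by minimal rational curves and Mori's bend and break.

In section 5 we discuss the case that remains open.

\section{Invariant curves}
We work over $\IC$. A point is \emph{very general} if it lies outside a countable union of proper closed subsets. If a projective variety is not uniruled, no rational curve passes through a very general point of it. This applies to K3 surfaces with a non-symplectic automorphism of finite order, which are projective by \cite[Theorem 3.1]{N}.

\begin{lemma}\label{sweep}
Let a finite group act on a smooth projective curve $C_0$ and on a projective variety $X$ of dimension $d$. Assume that a very general point of $X$ is in the image of a non-constant equivariant morphism $C_0\to X$. Then there are a smooth projective variety $Z$ of dimension $d-1$, with trivial action, and a dominant equivariant rational map $C_0\times Z\dashrightarrow X$.
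\end{lemma}
\begin{proof}
The non-constant equivariant morphisms form a locally closed subscheme of $\Mor(C_0,X)$, which has countably many irreducible components. Hence the evaluation map $C_0\times H\to X$ is dominant for one component $H$, taken with its reduced structure. At a general point $(c,h)$ its differential is surjective and is non-zero on $T_cC_0$. Choose a subvariety of $H$ of dimension $d-1$, smooth at $h$, whose tangent space maps onto a complement of the image of $T_cC_0$. A smooth projective model of this subvariety is the required $Z$.
\end{proof}

From here to the end of section 3, $X$ is a K3 surface and $\sigma$ is an automorphism of order four with $\sigma^*\omega_X=i\omega_X$.

\begin{pro}\label{necessary}
Let $C$ be a smooth projective curve and $\varphi:E\times C\dashrightarrow X$ a dominant rational map with $\sigma\circ\varphi=\varphi\circ(\rho^{\epsilon}\times\id)$, where $\epsilon=\pm1$. Then $\epsilon=1$ and $\Fix(\sigma)$ contains a curve.
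\end{pro}
\begin{proof}
The form $\varphi^*\omega_X$ is holomorphic and non-zero, so it equals $\eta\wedge\alpha$ for non-zero holomorphic one-forms $\eta$ on $E$ and $\alpha$ on $C$. Since $\rho^*\eta=i\eta$, we get $\epsilon=1$. The map $\varphi$ is defined outside a finite set and $\eta$ has no zeros, so $\varphi$ is \'etale at the general point of $\{0\}\times C$. The image of $\{0\}\times C$ is therefore a curve, and $\sigma$ fixes it pointwise.
\end{proof}

We will use two elementary facts. A smooth curve of genus one with an automorphism of order four having a fixed point is isomorphic to $(E,\rho)$ or to $(E,\rho^{-1})$. A cyclic cover of $\IP^1$ branched over at most two points has only rational components.

\section{The quotient surface}
In this section we assume that $\Fix(\sigma)$ contains a curve. Then $\sigma^2$ is a non-symplectic involution with fixed points, so $Y=X/\langle\sigma^2\rangle$ is a smooth rational surface and the branch curve $\Delta\in|-2K_Y|$ is smooth. The automorphism $\sigma$ induces an involution $\tau$ of $Y$, which also fixes a curve pointwise. The square of $\omega_X$ descends to a rational bicanonical form $\Omega$ on $Y$ with
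$$\operatorname{div}(\Omega)=-\Delta,\qquad \tau^*\Omega=-\Omega.$$

By a \emph{model} we mean a smooth projective surface $S$ with an involution, again denoted by $\tau$, together with an equivariant birational morphism $Y\to S$. On a model, $\operatorname{div}(\Omega)=-\Delta_S$, where $\Delta_S$ is the push-forward of $\Delta$. Thus $\Delta_S\in|-2K_S|$ is reduced and $\tau$-invariant, and $X$ is birational to the double cover of $S$ branched along it.

\begin{lemma}\label{branch}
Every curve of a model $S$ that is fixed pointwise by $\tau$ is a component of $\Delta_S$.
\end{lemma}
\begin{proof}
At a point of the curve take local coordinates with $\tau(t,u)=(-t,u)$. Write $\Omega=(dt\wedge du)^2/\delta$, where $\delta$ is a local equation of $\Delta_S$. Since $\tau^*\Omega=-\Omega$, the function $\delta$ is odd in $t$.
\end{proof}

A smooth projective surface with an involution is \emph{minimal} if every equivariant birational morphism to another such surface is an isomorphism. We recall the classification of Bayle and Beauville \cite[Theorem 1.4]{BB}.

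\begin{theorem}\label{bb}
Let $(S,\tau)$ be minimal, with $S$ rational and $\tau\neq\id$. Then one of the following holds:
\begin{enumerate}[\rm (i)]
\item there is a smooth $\IP^1$-fibration $S\to\IP^1$ preserved by $\tau$, and $\tau$ acts non-trivially on its base;
\item there is a fibration $S\to\IP^1$ whose smooth fibers are $\tau$-invariant rational curves, on which $\tau$ acts non-trivially;
\item $S=\IP^2$ and $\tau$ is linear;
\item $S=\IP^1\times\IP^1$ and $\tau$ exchanges the factors;
\item $S$ is a del Pezzo surface of degree two and $\tau$ is the Geiser involution;
\item $S$ is a del Pezzo surface of degree one and $\tau$ is the Bertini involution.
\end{enumerate}
\end{theorem}

\begin{pro}\label{forms}
If $\Fix(\sigma)$ contains a curve, then one of the following holds.
\begin{enumerate}[\rm a)]
\item A general point of $X$ lies on a $\sigma$-invariant curve of geometric genus one, and $\sigma$ acts on the normalization of this curve with order four and with a fixed point.
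\item The surface $X$ is birational to the affine surface
\begin{equation}\label{normal}
z^4=A(1,x_1,x_2)\,B(1,x_1,x_2)^2,
\end{equation}
with $\sigma$ acting by $z\mapsto\pm iz$. Here $A,B\in\IC[x_0,x_1,x_2]$ are non-zero and weighted homogeneous, with weights and degrees as in Table \ref{tab}.
\end{enumerate}
\end{pro}

\begin{table}[ht]
$$
\begin{array}{c|cc}
(w_0,w_1,w_2)&\deg A&\deg B\\
\hline
(1,1,1)&4&0\\
(1,1,1)&2&3\\
(1,2,m),\ m\geq1&2&2m+3
\end{array}
$$
\vspace{0.2cm}
\caption{Weights and degrees}\label{tab}
\end{table}

\begin{proof}
Let $S$ be a minimal model. We go through the cases of Theorem \ref{bb}.

Case (vi) does not occur. The Bertini involution fixes a curve in $|-3K_S|$, which cannot be contained in $\Delta_S\in|-2K_S|$, contrary to Lemma \ref{branch}.

In case (ii) a general fiber meets $\Delta_S$ transversally in four points, so its double cover has genus one. The two fixed points of $\tau$ on the fiber lie on fixed curves, hence on $\Delta_S$. The points above them are fixed by $\sigma$, and a) holds.

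In cases (iii), (iv) and (v) the surface $S$ is a double cover $t^2=A(x_0,x_1,x_2)$ of a weighted projective plane, and $\tau$ changes the sign of $t$. In (iii) the weights are $(1,2,1)$ and $A=x_1$. In (iv) and (v) the weights are $(1,1,1)$, and $A$ is a conic and a quartic respectively. The curve $\Delta_S$ is cut out by a form $\delta$, whose degree is $6$, $4$ and $2$ in the three cases. Since $\Delta_S$ is invariant, $\delta$ is even or odd in $t$. It vanishes to order exactly one along $t=0$, by Lemma \ref{branch} and because $\Delta_S$ is reduced. Hence $\delta=tB(x_0,x_1,x_2)$, with $\deg B=5$, $3$ and $0$ respectively. So $X$ is birational to
$$z^2=tB,\qquad t^2=A,$$
and $\sigma$, being a lift of $\tau$, acts by $(t,z)\mapsto(-t,\pm iz)$. Eliminating $t$ gives b).

It remains to treat case (i), where $S$ is a Hirzebruch surface. We first find a model of this type, not necessarily minimal, on which $\tau$ fixes a fiber pointwise. Any fixed curve of $S$ is a fiber, so suppose that $\tau$ has only isolated fixed points on $S$. A fixed curve of $Y$ is then contracted to a fixed point $q\in S$, and $Y\to S$ factors equivariantly through the blow-up of $q$. Since $\tau$ acts as $-1$ on $T_qS$, it fixes the exceptional curve pointwise. Contracting the strict transform of the fiber through $q$ gives the model we want.

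We may thus assume that $S=\IF_m$ and that $\tau$ fixes a fiber pointwise. Then $\tau$ is a semisimple element of the connected group $\Aut^0(S)$, so it lies in a maximal torus, and this torus preserves the fixed fiber. Take corresponding toric coordinates $t,v,u,e$. Here $t=0$ is the fixed fiber, $v=0$ is another fiber, and $e=0$, $u=0$ are sections with self-intersections $-m$ and $m$. The involution changes the sign of $t$ and fixes the other coordinates. If $m=0$, the second ruling is as in case (ii), and a) holds.

Let $m\geq1$. As before, the equation $\delta$ of $\Delta_S$ is odd in $t$. The class $-2K_S$ is that of $e^4v^{2m+4}$, so $\delta$ is a linear combination of the monomials
$$t^{2\alpha+1}v^{\beta}u^{\gamma}e^{4-\gamma},\qquad 2\alpha+\beta+m\gamma=2m+3.$$
Put $e=1$ and $(x_0,x_1,x_2)=(v,t^2,u)$. Then $\delta=tB(x_0,x_1,x_2)$, where $B$ has degree $2m+3$ for the weights $(1,2,m)$. This gives b) with $A=x_1$.
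\end{proof}

\section{$\Fix(\sigma)$ contains a curve}
We look for rational curves in the plane over which the cover \eqref{normal} has only three branch points. The covering curve then has no moduli.

\begin{lemma}\label{count}
Let $A,B$ be as in Table \ref{tab} and write $\deg(AB^2)=4k$. Let $p=(p_0,p_1,p_2)\in\IC^3$ with $p_0=1$ and $A(p)B(p)\neq0$. Then there are polynomials
$$x_j(\theta)=p_j\theta^{w_j}+(\text{terms of lower degree}),\qquad j=0,1,2,$$
a monic polynomial $g$ of degree $k-1$, and $\theta_1,\theta_2,\theta_3\in\IC$ such that
\begin{equation}\label{factor}
A(x(\theta))\,B(x(\theta))^2=A(p)B(p)^2\,g(\theta)^4\,(\theta-\theta_1)(\theta-\theta_2)(\theta-\theta_3)^2
\end{equation}
and such that the map $\theta\mapsto(x_1/x_0^{w_1},x_2/x_0^{w_2})$ is not constant.
\end{lemma}
\begin{proof}
The unknowns are the $\theta_i$ and the lower coefficients of the $x_j$ and of $g$. In every row of the table $w_0+w_1+w_2=k+2$, so there are $2k+4$ unknowns.

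In the first row $k=1$, $g=1$ and $B$ is constant. We impose
$$A(x(\theta))=A(p)(\theta-\theta_1)(\theta-\theta_2)(\theta-\theta_3)^2.$$
In the other two rows $\deg B=2k-1$, and we impose
$$A(x(\theta))=A(p)(\theta-\theta_1)(\theta-\theta_2),\qquad B(x(\theta))=B(p)\,g(\theta)^2(\theta-\theta_3).$$
These conditions imply \eqref{factor}. In each identity the two sides have the same leading term, so the number of scalar equations is $\deg A+\deg B$. It equals $4$ in the first row and $2k+1$ in the other two.

We now count again more precisely for the last two rows. There $\deg B=3$ gives $k=2$ and $\deg B=2m+3$ gives $k=m+2$, so the sum of the weights is $k+1$, and it is $k+2$ only in the first row. The numbers of unknowns and of equations are therefore
$$
\begin{array}{c|cc}
&\text{unknowns}&\text{equations}\\
\hline
\text{first row}&3+0+3=6&4\\
\text{other rows}&(k+1)+(k-1)+3=2k+3&2k+1.
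\end{array}
$$
The system has the solution $x_j=p_j\theta^{w_j}$, $g=\theta^{k-1}$, $\theta_i=0$. By Krull's principal ideal theorem, its set of solutions has dimension at least two.

Suppose that the map in the statement is constant for some solution, and write $x_0=\theta-\theta_0$. Its value at infinity is $(p_1,p_2)$, so $x_j=p_j(\theta-\theta_0)^{w_j}$ for all $j$. Then \eqref{factor} forces $g=(\theta-\theta_0)^{k-1}$ and $\theta_i=\theta_0$. These solutions depend only on $\theta_0$, so they do not exhaust the set of solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second condition implies the first by Proposition \ref{necessary}. Assume that $\Fix(\sigma)$ contains a curve. By Lemma \ref{sweep} and Proposition \ref{necessary}, it is enough to find a sign $\epsilon$ such that a very general point of $X$ is in the image of a non-constant morphism $\psi:E\to X$ with $\sigma\circ\psi=\psi\circ\rho^\epsilon$.

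In case a) of Proposition \ref{forms} the curves form a pencil, and their normalizations provide these morphisms. In case b) let $p=(1,p_1,p_2)$ be very general. The birational map from \eqref{normal} to $X$ is an isomorphism near the four points over $p$, and no rational curve of $X$ passes through their images. Take a solution as in Lemma \ref{count}, and let $\Gamma$ be the smooth projective model, possibly disconnected, of
$$y^4=(\theta-\theta_1)(\theta-\theta_2)(\theta-\theta_3)^2.$$
If $c^4=A(p)B(p)^2$, then by \eqref{factor} the formula
$$(\theta,y)\longmapsto\left(\frac{x_1(\theta)}{x_0(\theta)^{w_1}},\ \frac{x_2(\theta)}{x_0(\theta)^{w_2}},\ \frac{c\,g(\theta)\,y}{x_0(\theta)^k}\right)$$
defines a rational map from $\Gamma$ to the surface \eqref{normal}. It is $\mu_4$-equivariant, it is non-constant on every component, and it sends the four points over $\theta=\infty$ to the four points over $p$. Each component contains a point over $\infty$, so we obtain a morphism $\Gamma\to X$.

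If two of the $\theta_i$ were equal, $\Gamma\to\IP^1$ would have at most two branch points and its components would be rational. This is excluded by the choice of $p$. So the $\theta_i$ are distinct and $\Gamma$ is $\mu_4$-equivariantly isomorphic to $C_{4,1}$. This curve has genus one and $\mu_4$ has a fixed point on it, so it is isomorphic to $E$ with $\mu_4$ acting through $\langle\rho\rangle$.
\end{proof}

\begin{example}[\textbf{plane quartics}]\label{quartics}
Let $X$ be the surface $z^4=A(x_0,x_1,x_2)$, where $A=0$ is a smooth plane quartic \cite{K}. Here Lemma \ref{count} produces the tangent lines to the quartic. The inverse image of a general tangent line is a quartic with a tacnode, and its normalization is $E$. The very general such $X$ has Picard number $8$.
\end{example}

\begin{example}[\textbf{Picard number six}]\label{six}
By \cite[\S 6]{AS} there are two seven-dimensional families in which $\sigma$ fixes a rational curve and the very general Picard lattice is $U(2)\oplus D_4$ or $U\oplus D_4$. Theorem \ref{main} applies to all their members. For instance, consider the double plane
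$$z^2=t\,\bigl(t^4f_1(u,v)+t^2f_3(u,v)+f_5(u,v)\bigr),\qquad \sigma(t,u,v,z)=(-t,u,v,iz),$$
where the $f_j$ are general forms of degree $j$. This is the last row of Table \ref{tab} with $m=1$. The images of $E$ lie over the conics $t^2=q(u,v)$ for which the binary quintic $q^2f_1+qf_3+f_5$ has two double roots.
\end{example}

\begin{remark}
The very general surfaces in these examples have no elliptic fibration with fiber $E$. Indeed, the singular fibers of such a fibration have types ${\rm III}$, ${\rm I}_0^*$, ${\rm III}^*$. Their Euler numbers are $3,6,9$ and they contribute $1,4,7$ to the Picard number, which is therefore at least $2+8=10$.
\end{remark}

The Borcea--Voisin threefold of $(X,\sigma)$ is a crepant resolution of the quotient $(X\times E)/\langle\sigma\times\rho^{-1}\rangle$, see \cite{G}. The minimal resolution $X_4$ of $(E\times E)/\langle\rho\times\rho^{-1}\rangle$ is the K3 surface of Picard number $20$ and discriminant $4$ \cite{SI}, known as Vinberg's K3 surface.

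\begin{cor}\label{bv}
If $\Fix(\sigma)$ contains a curve, then the Borcea--Voisin threefold of $(X,\sigma)$ is dominated by $X_4\times C$ for some curve $C$. In particular it is dominated by a product of three curves.
\end{cor}
\begin{proof}
The map $\varphi\times\id:E\times C\times E\dashrightarrow X\times E$ intertwines $\rho\times\id\times\rho^{-1}$ with $\sigma\times\rho^{-1}$, so it descends to the quotients.
\end{proof}

\section{Cyclic covers of any dimension}
We now use the notation of Theorem \ref{covers}, and we denote by $D$ the divisor of $f$. We need three standard results.
\begin{enumerate}[(R1)]
\item A smooth projective variety $Y$ of dimension $d$ with $K_Y\cdot H^{d-1}<0$ for an ample divisor $H$ is uniruled \cite{MM}.
\item Let $y$ be a very general point of a smooth projective uniruled variety $Y$. Consider the morphisms $\gamma:\IP^1\to Y$ with $\gamma(\infty)=y$ that are birational onto their image and have minimal $H$-degree. Every irreducible component $V$ of the space of such morphisms is smooth of dimension $-K_Y\cdot\gamma\geq 2$. It is a principal bundle under $G=\Aut(\IP^1,\infty)$ over a complete variety $M$, of dimension $-K_Y\cdot\gamma-2$ \cite[II.1.7, II.2.14, II.2.16, II.3.11]{Ko}.
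\item Let $X$ be a projective variety and $(\Gamma,c)$ a pointed smooth projective connected curve. If there is a positive-dimensional family of non-constant morphisms $\Gamma\to X$ sending $c$ to $x$, then a rational curve of $X$ passes through $x$ (Mori's bend and break, \cite[Proposition 3.1]{De}).
\end{enumerate}

The class $-K_Y\equiv\frac{n-1}{n}D$ is effective and non-zero, so $Y$ is uniruled by (R1). Fix a very general point $x\in X$ and let $y\in Y$ be its image. Then $y\notin D$ and no rational curve of $X$ passes through $x$. Take $V\to M$ as in (R2), let $e$ be the degree of $\gamma^*L$ for $\gamma\in V$, and put $N=ne$. Then
$$(n-1)e\geq2,\qquad \dim M=(n-1)e-2.$$

Let $\mathcal P\cong\IA^N$ be the space of monic polynomials of degree $N$ in the coordinate $\theta$ of $\IP^1$. The group $G$ acts on $\mathcal P$ by moving the roots. For $\gamma\in V$ let $P_\gamma\in\mathcal P$ be the polynomial with divisor of zeros $\gamma^*D$. This defines a $G$-equivariant morphism
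$$\Phi:V\longrightarrow\mathcal P,\qquad\gamma\longmapsto P_\gamma.$$

View $X$ inside the total space of $L$, so that $x$ is a non-zero vector in $L_y$. Let $\lambda_\gamma$ be the unique section of $\gamma^*L$ with divisor $e\cdot(0)$ and value $x$ at $\infty$. It depends algebraically on $\gamma$, and $\gamma^*f=P_\gamma\,(\theta^{-e}\lambda_\gamma)^n$. For $P\in\mathcal P$ let $\Gamma_P$ be the smooth projective model, possibly disconnected, of $w^n=P(\theta)$. Let $c\in\Gamma_P$ be the point over $\infty$ at which $w\theta^{-e}=1$. If $P_\gamma=P$, then
\begin{equation}\label{lift}
\tilde\gamma:\Gamma_P\longrightarrow X,\qquad(\theta,w)\longmapsto w\,\theta^{-e}\lambda_\gamma(\theta)
\end{equation}
is a $\mu_n$-equivariant lift of $\gamma$ with $\tilde\gamma(c)=x$. In particular the component of $\Gamma_P$ through $c$ is not rational.

It follows that $\Phi(V)$ misses the curve $\Lambda=\{(\theta-\theta_0)^N:\theta_0\in\IC\}$. After a translation a polynomial has no term in $\theta^{N-1}$, and dilations act on its other coefficients with weights $2,\dots,N$. So the quotient of $\mathcal P\setminus\Lambda$ by $G$ is a weighted projective space of dimension $N-2$, and $\Phi$ induces a morphism
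$$\bar\Phi:M\longrightarrow\IP(2,3,\dots,N).$$

\begin{pro}\label{finite}
The morphism $\bar\Phi$ is finite.
\end{pro}
\begin{proof}
Since $M$ is complete, it suffices to show that the fibers are finite. If one of them is not, the inverse image under $\Phi$ of some $G$-orbit has dimension at least three. The orbit has dimension two, so some fiber $\Phi^{-1}(P)$ has positive dimension. For $\gamma$ in this fiber, the maps \eqref{lift} are defined on the same curve $\Gamma_P$ and send $c$ to $x$. Their restrictions to the component through $c$ are non-constant and pairwise distinct, because this component surjects onto $\IP^1$. By (R3) a rational curve passes through $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $W\subset\mathcal P$ be the set of polynomials $g^nh$, where $g$ is monic and
$$
\begin{array}{lll}
h=(\theta-\theta_1)(\theta-\theta_2)^j(\theta-\theta_3)^{n-1-j},&\deg g=e-1,&\text{if } n\geq3,\\[2pt]
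h=(\theta-\theta_1)(\theta-\theta_2)(\theta-\theta_3)(\theta-\theta_4),&\deg g=e-2,&\text{if } n=2.
\end{array}
$$
The degrees are non-negative because $(n-1)e\geq2$. In both cases $W$ is the image of a finite morphism $\IA^{e+2}\to\mathcal P$, and it is $G$-invariant. Hence it defines a closed subvariety $\bar W\subset\IP(2,\dots,N)$ of dimension $e$. By Proposition \ref{finite}, the image $\bar\Phi(M)$ is closed and
$$\dim\bar\Phi(M)+\dim\bar W=(n-1)e-2+e=N-2.$$
Two closed subvarieties of complementary dimension in a weighted projective space meet, as one sees by pulling them back to a finite cover by an ordinary projective space. Thus there is $\gamma\in V$ with $P_\gamma=g^nh$.

The curve $\Gamma_{P_\gamma}$ is equivariantly isomorphic to the smooth model of $w^n=h(\theta)$, and it is not branched over $\infty$. If two of the $\theta_i$ were equal, it would have at most two branch points and its components would be rational, which we have excluded. So the $\theta_i$ are distinct.

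For $n=2$ the curve $\Gamma_{P_\gamma}$ has genus one. Its image under \eqref{lift} passes through $x$, so it is not rational and has geometric genus one. For $n\geq3$, moving $\theta_1,\theta_2,\theta_3$ to $0,1,\infty$ identifies $\Gamma_{P_\gamma}$ equivariantly with $C_{n,j}$, and we conclude by Lemma \ref{sweep}.
\end{proof}

The theorem can be restated in terms of fixed loci.

\begin{cor}\label{reflection}
Let $X$ be a smooth projective variety of dimension $d\geq 2$ with trivial canonical bundle, and let $\sigma$ be an automorphism of order $n\geq2$. Assume that $\Fix(\sigma)$ is a non-empty divisor and that $\langle\sigma\rangle$ acts freely on its complement. If $n\geq3$, then $X$ is dominated by the product of the Fermat curve of degree $n$ and a variety of dimension $d-1$. If $n$ is divisible by $2$ or by $3$, then a very general point of $X$ lies on a curve of geometric genus one.
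\end{cor}
\begin{proof}
The quotient $Y=X/\langle\sigma\rangle$ is smooth. The automorphism acts on $H^0(K_X)$ by a scalar $\zeta$. Hence it acts by $\zeta$ on the conormal bundle of every component of $\Fix(\sigma)$, and $\zeta$ is a primitive $n$-th root of unity. The $\zeta$-eigenfunctions form a line bundle $L^{-1}$ on $Y$, which generates the direct image of $\mathcal O_X$ as an algebra. So $X=\{z^n=f\}$ for a section $f$ of $L^n$. Since $K_X$ is the pull-back of $K_Y+(n-1)L$ and $X$ is not uniruled, Theorem \ref{covers} applies. For the last statement, apply it to a power of $\sigma$ of order two or three, and note that $C_{3,1}$ has genus one.
\end{proof}

\section{The remaining case}
Let $\sigma$ again be a purely non-symplectic automorphism of order four of a K3 surface $X$. If $\Fix(\sigma)$ contains no curve, it consists of four points \cite[\S 7]{AS}. An example is the general elliptic K3 surface $y^2=x^3+a(t)x+b(t)$ with $a$ even and $b$ odd, where $\sigma(x,y,t)=(-x,iy,-t)$ \cite[\S 6]{AS}.

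The half twist exists for these surfaces too, but by Proposition \ref{necessary} it is never induced by an equivariant dominant map from $E\times C$ with trivial action on $C$. We do not know whether all these surfaces are dominated by a product of curves in some other way.

\end{document}
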